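\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Counting solutions of the Brezis--Nirenberg problem]
{Counting positive solutions of the Brezis--Nirenberg problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brezis--Nirenberg problem
\[
-\Delta u=u^{\frac{N+2}{N-2}}+\e u,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
For $N\ge6$ and small $\e>0$, Cao, Luo and Peng expressed the number of its solutions through the critical points of a function built from Green's function. We give a short proof of their results, which also covers $N=5$.

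A change of variables that holds the bubbles fixed shows that the normalized reduced energy is bounded in $C^{2,\alpha}$. Its classical expansion therefore holds in $C^2$. The blow-up rate, the existence and the local uniqueness of multi-peak solutions are all read off from this expansion.
\end{abstract}

\keywords{Critical Sobolev exponent, local uniqueness, number of solutions, Green's function}
\subjclass[2020]{35A02, 35B09, 35B33, 35B44, 35J61}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$ be a smooth bounded domain. Our subject is the Brezis--Nirenberg problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=u^{p}+\e u,\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\qquad p=\frac{N+2}{N-2},
\end{equation}
with $N\ge5$ and $\e>0$ small.

Solutions exist by the work of Brezis and Nirenberg \cite{BN}. For $\e=0$ there are none if $\Omega$ is star-shaped \cite{Po}, so solutions may have to blow up as $\e\to0$. Rey \cite{Rey} and Han \cite{Han} described blow-up at one point, and Glangetas \cite{Gl} proved uniqueness of such solutions under a nondegeneracy condition. Solutions with several peaks were constructed by Musso and Pistoia \cite{MP}.

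These results involve the Dirichlet Green's function $G(x,y)=\Gamma(x-y)-H(x,y)$ of $\Omega$, where $\Gamma$ is the fundamental solution of $-\Delta$. Put $m=\frac{N-2}{2}$, $2^*=p+1$ and
\[
U(y)=\frac{(N(N-2))^{m/2}}{(1+|y|^2)^{m}},\quad
U_{x,\mu}(y)=\mu^{-m}U\Big(\frac{y-x}{\mu}\Big),\quad
A=\int_{\R^N}U^p,\quad B=\int_{\R^N}U^2 .
\]
Then $-\Delta U=U^p$ and $\int|\nabla U|^2=\int U^{2^*}=S^{N/2}$, where $S$ is the Sobolev constant. We write $\|u\|=\|\nabla u\|_{L^2}$ and let $P$ be the orthogonal projection of $D^{1,2}(\R^N)$ onto $H^1_0(\Omega)$.

Let $\Omega^k_*$ be the set of $k$-tuples of distinct points of $\Omega$. For $x\in\Omega^k_*$, let $M_k(x)$ be the matrix with diagonal entries $H(x_j,x_j)$ and off-diagonal entries $-G(x_i,x_j)$. For $\lambda\in(0,\infty)^k$, set $\lambda^m=(\lambda_1^m,\dots,\lambda_k^m)$ and
\[
\Psi_k(x,\lambda)=A^2\big\langle M_k(x)\lambda^m,\lambda^m\big\rangle-B|\lambda|^2 .
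\]
We denote by $T_k$ the set of critical points of $\Psi_k$, and put $S_k(a)=\{\lambda:(a,\lambda)\in T_k\}$.

A sequence $u_n$ of solutions of \eqref{BN} with $\e=\e_n\to0$ \emph{concentrates at} $a\in\Omega^k_*$ if
\begin{equation}\label{conc}
|\nabla u_n|^2\rightharpoonup S^{N/2}\sum_{j=1}^k\delta_{a_j}\quad\text{as measures on }\overline\Omega .
\end{equation}
We then call $a$ a \emph{blow-up configuration}. The same terms apply to families indexed by $\e$.

The three theorems below are due to Cao, Luo and Peng \cite{CLP}, who proved the last two for $N\ge6$ and left $N=5$ open. The first describes concentrating solutions.

\begin{Thm}\label{th1}
Let $N\ge5$ and let $u_n$ concentrate at $a$. Then $M_k(a)$ is positive semidefinite, and there are $x_{j,n}\to a_j$ and $\mu_{j,n}\to0$ such that
\[
\Big\|u_n-\sum_{j=1}^kPU_{x_{j,n},\mu_{j,n}}\Big\|\to0 .
\]
If $M_k(a)$ is positive definite, then the vectors $\e_n^{-1/(N-4)}(\mu_{1,n},\dots,\mu_{k,n})$ stay in a compact subset of $(0,\infty)^k$, and all their limit points lie in $S_k(a)$.
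\end{Thm}

The main result counts these solutions.

\begin{Thm}\label{th2}
Let $N\ge5$ and $a\in\Omega^k_*$. Assume that $M_k(a)$ is positive definite and that the critical point $(a,\lambda)$ of $\Psi_k$ is nondegenerate for every $\lambda\in S_k(a)$. Then, for small $\e$, problem \eqref{BN} has exactly $\sharp S_k(a)<\infty$ solutions concentrating at $a$.

More precisely, for small $\e$ there are pairwise distinct solutions $u_{\e,a,\lambda}$, $\lambda\in S_k(a)$, and each of these families concentrates at $a$. Every sequence $u_n$ concentrating at $a$ satisfies $u_n\in\{u_{\e_n,a,\lambda}:\lambda\in S_k(a)\}$ for all large $n$.
\end{Thm}

To count all solutions, we use the following condition from \cite{CLP}.

\smallskip
\noindent\textbf{Assumption A.} \emph{Problem \eqref{BN} has no solution when $\e=0$.}
\smallskip

Let $k_0$ be the supremum of the number of points in a blow-up configuration.

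\begin{Thm}\label{th3}
Let $N\ge5$ and let Assumption A hold. Assume that $M_k$ is positive definite at every blow-up configuration, and that all critical points of $\Psi_k$ are nondegenerate for $k\le k_0$. Then, for small $\e$, the number of solutions of \eqref{BN} is finite and equals
\[
\sum_{k=1}^{k_0}\frac{\sharp T_k}{k!},
\]
the number of these critical points up to relabelling of the peaks.
\end{Thm}

\begin{Rem}
Theorem \ref{th3} makes two points of the statement in \cite{CLP} explicit. First, the count is written there as $\sum\sharp T_k$. This must be understood modulo relabelling, which does not change the solution. Second, positivity of $M_k$ is assumed at the blow-up configurations, which is where the proof in \cite{CLP} uses it. At critical points of $\Psi_k$ it is automatic, by \eqref{matrix} below. We make no claim on the number of solutions concentrating where $M_k$ is singular.
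\end{Rem}

The central issue is local uniqueness. A derivative of a bubble with respect to its centre costs a factor $\mu^{-1}$, so direct arguments need very accurate remainder estimates. Following Deng, Lin and Yan \cite{DLY}, the proof in \cite{CLP} blows up the normalized difference of two solutions, expands it near and away from the peaks, and evaluates local Pohozaev identities term by term. Gao and Ma \cite{GM} use this scheme for subcritical perturbations. For nodal solutions with two peaks and $N\ge6$, Pistoia, Rago and Vaira \cite{PRV} combine a Lyapunov--Schmidt reduction with local Pohozaev identities and Lipschitz estimates of the remainders. Related fine expansions are those of K\"onig and Laurain \cite{KL}, who sharpen Theorem \ref{th1}, and of Yang and Zhao \cite{YZ} for the linearized spectrum.

We use a coarse form of the classical reduction of \cite{Rey,BLR,MP}, and expand only the \emph{value} of the reduced energy, to leading order. Its derivatives are bounded but never evaluated. To bound them, we pull back by a diffeomorphism of $\Omega$ that is a translation and a dilation near each peak, with the weight that preserves $\int u_+^{2^*}$. The bubbles then stand still. Their parameters enter only through a quadratic form, in which the Dirichlet integral near the peaks has cancelled, so differentiation in the parameters costs nothing. This gives a $C^{2,\alpha}$ bound, and the Arzel\`a--Ascoli theorem turns the $C^0$ expansion into a $C^2$ expansion. We need no analysis of the difference of two solutions, no surface integrals of Green's function, and no distinction between dimensions.

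Freezing moving points by a diffeomorphism is an old device. It goes back to Hadamard's domain variations, and Hunziker \cite{Hu} used it, with a Jacobian weight, for the nuclei in molecular Schr\"odinger operators. Lemma \ref{comp} adapts the moving spheres proof of Schoen's Harnack inequality given by Li and Zhang \cite{LZ}.

Besides standard elliptic theory, including the Brezis--Kato iteration \cite{BK}, we quote three results. The last is needed only for Theorem \ref{th3}. It replaces the a priori blow-up results quoted at the same step in \cite{CLP}.

\begin{itemize}
\item[(F1)] \cite{Rey,BE} The solutions of $-\Delta\phi=pU^{p-1}\phi$ in $D^{1,2}(\R^N)$ are the linear combinations of $Z_0=mU+y\cdot\nabla U$ and $Z_i=\partial_iU$, $1\le i\le N$.
\item[(F2)] \cite{St,CGS} Let $u_n\ge0$, $u_n\rightharpoonup0$ in $H^1_0(\Omega)$, and $\Delta u_n+u_n^p\to0$ in $H^{-1}(\Omega)$. Along a subsequence, there are $k'\ge0$, $x_{l,n}\in\Omega$ and $\mu_{l,n}\to0$ such that $u_n-\sum_{l=1}^{k'}U_{x_{l,n},\mu_{l,n}}\to0$ in $D^{1,2}(\R^N)$ and $\|u_n\|^2\to k'S^{N/2}$.
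\item[(F3)] \cite[Proposition 2.1]{KL} Let $u_n$ solve \eqref{BN} with $\e_n\to0$ and $\|u_n\|_{L^\infty}\to\infty$. Along a subsequence, there are $k\ge1$, $a\in\Omega^k_*$, $x_{j,n}\to a_j$ and $\mu_{j,n}\to0$ such that $\mu_{j,n}^mu_n(x_{j,n}+\mu_{j,n}\,\cdot)\to U$ locally uniformly and $u_n\le C\sum_jU_{x_{j,n},\mu_{j,n}}$ in $\Omega$.
\end{itemize}

Section \ref{s2} sets up the reduction and states the key estimate. Theorem \ref{th1} is proved in Section \ref{s3}, and Theorems \ref{th2} and \ref{th3} in Section \ref{s4}. Section \ref{s5}, which is independent of Sections \ref{s3} and \ref{s4}, proves the key estimate. Appendix \ref{app} contains the elementary estimates on bubbles. The letters $c,C$ stand for positive constants independent of $\e$ and of the bubble parameters, and $B_\rho=B_\rho(0)$.

\section{Finite dimensional reduction and the reduced energy}\label{s2}

Fix $a\in\Omega^k_*$, and choose $r>0$ so that the balls $B_{3r}(a_j)$ have disjoint closures contained in $\Omega$. Put $\Omega_j=B_{2r}(a_j)$. For $q=(x,\mu)$ with $|x_j-a_j|<r$ and $\mu\in(0,\infty)^k$, set
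\begin{gather*}
U_j=U_{x_j,\mu_j},\qquad V_q=\sum_{j=1}^kPU_j,\qquad
\sigma=\big(|\mu|^{N-2}+\e|\mu|^2\big)^{1/2},\\
\Psi^\e(q)=A^2\big\langle M_k(x)\mu^m,\mu^m\big\rangle-\e B|\mu|^2 .
\end{gather*}
We assume that $\e+|\mu|$ is small. The symbol $o(\cdot)$ refers to $\e+|\mu|\to0$, uniformly in $x$. No relation between $\e,\mu_1,\dots,\mu_k$ is imposed.

By the maximum principle and elliptic regularity, the solutions of \eqref{BN} are the nonzero critical points of
\[
I_\e(u)=\frac12\|u\|^2-\frac\e2\int_\Omega u^2-\frac1{2^*}\int_\Omega u_+^{2^*},\qquad u\in H^1_0(\Omega).
\]
Let $\alpha=\min\{1,p-1\}$. On bounded sets $I_\e''$ is bounded and, by the H\"older and Sobolev inequalities,
\begin{equation}\label{holder}
\|I_\e''(u)-I_\e''(v)\|\le C\|u-v\|^\alpha .
\end{equation}
We identify linear and bilinear forms on a Hilbert space with vectors and operators.

The rescaling $\cR_{z,s}u(y)=s^mu(z+sy)$ is an isometry of both $D^{1,2}(\R^N)$ and $L^{2^*}(\R^N)$. Write $\cR_j=\cR_{x_j,\mu_j}$. By \eqref{A1},
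\begin{equation}\label{near}
\|\cR_ju-U\|_{L^{2^*}(B_{r/\mu_j})}\le C\big(\|u-V_q\|+|\mu|^m\big).
\end{equation}
Since $Z_0,\dots,Z_N$ are linearly independent on $B_1$, we can fix $\zeta=(\zeta_0,\dots,\zeta_N)$ with $\zeta_i\in C_c^\infty(B_1)$ and $\int\zeta_iZ_l=\delta_{il}$. Define
\[
g(q,u)=\Big(\int\zeta\,(\cR_ju-U)\Big)_{1\le j\le k}\in\R^{(N+1)k},\qquad
\Sigma_q=\{u\in H^1_0(\Omega):g(q,u)=0\}.
\]
Moving the rescaling onto $\zeta$ shows that $g$ is smooth. The set $\Sigma_q$ is an affine space with direction $E_q=\ker\partial_ug$. Linear combinations of the functions $\cR_j^{-1}\zeta_i$ give a uniformly bounded right inverse of $\partial_ug$.

\begin{Lem}\label{mod}
If $d:=|\mu|+\|u-V_q\|$ is small, then $\partial_qg(q,u)$ is invertible. If also $|x_j-a_j|<r/2$ for all $j$, then $u\in\Sigma_{q'}$ for some $q'$ with $|q'-q|+\|u-V_{q'}\|\to0$ as $d\to0$.
\end{Lem}

\begin{proof}
The map $\gamma(v;s,z)=\int\zeta\,(\cR_{z,s}v-U)$ is smooth for $v\in L^{2^*}(B_2)$ and $(s,z)$ near $(1,0)$. At $(U;1,0)$ it vanishes, and $\partial_{(s,z)}\gamma$ is the identity. When $(x_j,\mu_j)$ is replaced by $(x_j+\mu_jz,s\mu_j)$, the $j$-th component of $g$ becomes $\gamma(\cR_ju;s,z)$. So \eqref{near} gives the first claim.

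The implicit function theorem gives zeros $(s_j,z_j)\to(1,0)$ of $\gamma(\cR_ju;\cdot)$. They define $q'$, and $\|V_{q'}-V_q\|\le\sum_j\|U_{z_j,s_j}-U\|\to0$.
\end{proof}

\begin{Lem}\label{lin}
If $\e+|\mu|+\|u-V_q\|$ is small, then the restriction of the form $I_\e''(u)$ to $E_q$ is invertible, with inverse bounded by $C$.
\end{Lem}

\begin{proof}
The form is symmetric. So if the claim fails, there is a sequence along which $\e+|\mu|+\|u-V_q\|\to0$, and there are $\phi_n\in E_q$ with $\|\phi_n\|=1$ and $I_\e''(u)[\phi_n,\cdot\,]\to0$ in the dual norm of $E_q$.

Fix $j$ and let $\phi$ be a weak limit point of $\cR_j\phi_n$ in $D^{1,2}(\R^N)$. Then $\int\zeta\phi=0$. If $\psi\in C_c^\infty(\R^N)$ and $\int\zeta\psi=0$, then $\cR_j^{-1}\psi\in E_q$ for large $n$. Using this test function and \eqref{near}, we get
\[
\int_{\R^N}\big(\nabla\phi\cdot\nabla\psi-pU^{p-1}\phi\psi\big)=0 .
\]
By density, this holds for all $\psi\in D^{1,2}(\R^N)$ with $\int\zeta\psi=0$. It also holds for $\psi=Z_i$, hence for every $\psi$. Now (F1) and $\int\zeta\phi=0$ give $\phi=0$.

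Thus $\int U_j^{p-1}\phi_n^2=\int U^{p-1}(\cR_j\phi_n)^2\to0$ for each $j$, and so $\int u_+^{p-1}\phi_n^2\to0$. Therefore $I_\e''(u)[\phi_n,\phi_n]\to1$, a contradiction.
\end{proof}

\begin{Prop}\label{red}
There is $\eta>0$ such that, for small $\e+|\mu|$, the restriction of $I_\e$ to $\Sigma_q$ has exactly one critical point $u_{\e,q}$ with $\|u_{\e,q}-V_q\|<\eta$. With $F_\e(q):=I_\e(u_{\e,q})$, we have
\begin{equation}\label{C0}
\|u_{\e,q}-V_q\|=o(\sigma),\qquad F_\e(q)=\frac kNS^{N/2}+\frac12\Psi^\e(q)+o(\sigma^2).
\end{equation}
The map $q\mapsto u_{\e,q}$ is $C^1$, and $u_{\e,q}$ solves \eqref{BN} if and only if $\nabla F_\e(q)=0$.
\end{Prop}

\begin{proof}
By \eqref{A1}, $g(q,V_q)=O(|\mu|^{2m})$. Hence there is $\widetilde V\in\Sigma_q$ with $\|\widetilde V-V_q\|=o(\sigma)$. Let $L$ be the restriction of $I_\e''(V_q)$ to $E_q$, and consider
\[
w\mapsto w-L^{-1}\big(I_\e'(\widetilde V+w)|_{E_q}\big),\qquad w\in E_q,\quad\|w\|\le2\eta .
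\]
For small $\eta$, this map has Lipschitz constant at most $1/2$, by \eqref{holder} and Lemma \ref{lin}. Its value at $0$ is $o(\sigma)$, by \eqref{A3}. So it has a unique fixed point, whose norm is $o(\sigma)$. This gives $u_{\e,q}$. By Taylor's formula and \eqref{A3}, $F_\e(q)=I_\e(V_q)+o(\sigma^2)$, and \eqref{C0} follows.

For some multiplier $\tau\in\R^{(N+1)k}$, the function $u=u_{\e,q}$ solves
\[
I_\e'(u)=\tau\cdot\partial_ug(q,u),\qquad g(q,u)=0 .
\]
The linearization of this system in $(u,\tau)$ is invertible, by Lemma \ref{lin} and the surjectivity of $\partial_ug$. The implicit function theorem and the uniqueness just proved show that $u_{\e,q}$ is $C^1$ in $q$. Differentiating the constraint gives
\[
\nabla F_\e(q)=\tau\cdot\partial_ug\,[\partial_qu_{\e,q}]=-\tau\cdot\partial_qg(q,u_{\e,q}).
\]
By Lemma \ref{mod}, this vanishes exactly when $\tau=0$, that is, when $I'_\e(u_{\e,q})=0$.
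\end{proof}

For $t\in(0,\infty)^k$ write $t\mu=(t_1\mu_1,\dots,t_k\mu_k)$, and let $\mathbf 1=(1,\dots,1)$. Here is the key estimate. Its proof is given in Section \ref{s5}.

\begin{Prop}\label{key}
There is a closed ball $D$ centred at $(a,\mathbf 1)$, independent of $\e$ and $\mu$, on which $f(x,t):=F_\e(x,t\mu)$ satisfies
\[
\|\nabla f\|_{C^{1,\alpha}(D)}\le C\sigma^2 .
\]
\end{Prop}

It follows that the functions $\sigma^{-2}\big(f(x,t)-\frac kNS^{N/2}-\frac12\Psi^\e(x,t\mu)\big)$, which tend to zero uniformly by \eqref{C0}, are bounded in $C^{2,\alpha}(D)$. The Arzel\`a--Ascoli theorem yields
\begin{equation}\label{C2}
F_\e(x,t\mu)=\frac kNS^{N/2}+\frac12\Psi^\e(x,t\mu)+o(\sigma^2)\quad\text{in }C^2(D).
\end{equation}

\section{Blow-up solutions and proof of Theorem \ref{th1}}\label{s3}

Throughout this section $u_n$ concentrates at $a$. We first show that the reduction captures $u_n$.

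\begin{Prop}\label{capture}
For large $n$, there are $q_n=(x_n,\mu_n)\to(a,0)$ such that $u_n=u_{\e_n,q_n}$ and $\nabla F_{\e_n}(q_n)=0$.
\end{Prop}

\begin{proof}
By \eqref{conc}, $u_n\rightharpoonup0$ and $\|u_n\|^2\to kS^{N/2}$. So (F2) applies to every subsequence, with $k'=k$. Each $a_j$ carries mass, so it attracts at least one of the $k$ bubbles, and hence exactly one. Applying $P$, we see that
\[
\inf_q\big(\|u_n-V_q\|+|x-a|+|\mu|\big)\to0
\]
along the whole sequence. By Lemma \ref{mod}, there are $q_n\to(a,0)$ with $u_n\in\Sigma_{q_n}$ and $\|u_n-V_{q_n}\|\to0$. Proposition \ref{red} finishes the proof.
\end{proof}

\begin{Lem}\label{comp}
The scales are comparable: $\liminf_{n}\mu_{j,n}/|\mu_n|>0$ for every $j$.
\end{Lem}

\begin{proof}
We drop the index $n$ and suppose that $\mu_j/|\mu|\to0$ along a subsequence. The function $v=\cR_ju$ solves $-\Delta v=v^p+\e\mu_j^2v$ in $B_\ell$, where $\ell=r/\mu_j$. By \eqref{near}, $v\to U$ in $L^{2^*}_{\rm loc}$. The potentials $v^{p-1}+\e\mu_j^2$ therefore converge in $L^{N/2}(B_3)$, and the Brezis--Kato iteration gives $v\le C$ in $B_2$.

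Since $G\ge c$ on compact subsets of $\Omega\times\Omega$, Green's formula and \eqref{near} give
\[
u\ge c\sum_{l=1}^k\int_{B_{\mu_l}(x_l)}u^p\ge c|\mu|^m\quad\text{in }\overline{\Omega_j}.
\]
Hence $\ell^{N-2}\min_{\partial B_\ell}v\ge c(|\mu|/\mu_j)^m\to\infty$.

For $0<\rho\le2$ and $\rho\le|y|\le\ell$, set
\[
v_\rho(y)=\Big(\frac\rho{|y|}\Big)^{N-2}v\Big(\frac{\rho^2y}{|y|^2}\Big),\qquad
\varphi_\rho=v_\rho-v,\qquad O_\rho=\{\varphi_\rho>0\}.
\]
Then $v_\rho\le C(\rho/|y|)^{N-2}$ and $\varphi_\rho=0$ on $\partial B_\rho$. Fix $n$ so large that $\varphi_\rho<0$ on $\partial B_\ell$ for all $\rho\le2$. The Kelvin transform satisfies $-\Delta v_\rho=v_\rho^p+\e\mu_j^2(\rho/|y|)^4v_\rho$, so
\begin{equation}\label{kelvin}
-\Delta\varphi_\rho\le v_\rho^p-v^p+\e\mu_j^2(\rho/|y|)^4\varphi_\rho\le C(\rho/|y|)^4(\varphi_\rho)_+ .
\end{equation}
Test this with $(\varphi_\rho)_+$ and apply the H\"older and Sobolev inequalities. If $O_\rho\neq\emptyset$, we obtain
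\begin{equation}\label{gap}
c\le\int_{O_\rho}(\rho/|y|)^{2N}\,dy\le\min\{C\rho^N,|O_\rho|\}.
\end{equation}

The set of $\rho\in(0,2]$ with $O_\rho=\emptyset$ is relatively closed, and by \eqref{gap} it contains all small $\rho$. It is also open. Indeed, if $O_\rho=\emptyset$, then $\varphi_\rho$ is subharmonic by \eqref{kelvin}, hence negative for $|y|>\rho$. Thus $|O_{\rho'}|\to0$ as $\rho'\to\rho$, and \eqref{gap} gives $O_{\rho'}=\emptyset$ for $\rho'$ near $\rho$.

We conclude that $v_2\le v$. Letting $n\to\infty$ gives $(2/|y|)^{N-2}U(4y/|y|^2)\le U(y)$ for $|y|>2$. This is false, since the ratio of the left side to the right side tends to $2^{N-2}$ at infinity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
The decomposition follows from Proposition \ref{capture} and \eqref{C0}. By Lemma \ref{comp}, every subsequence has a further subsequence along which
\[
\mu_n/|\mu_n|\to\nu\in(0,\infty)^k,\qquad \e_n|\mu_n|^2/\sigma_n^2\to\beta\in[0,1].
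\]
Apply \eqref{C2} with $\mu=\mu_n$, divide by $\sigma_n^2$, and take the gradient at $(x_n,\mathbf 1)$. Since $\nabla F_{\e_n}(q_n)=0$, the point $(a,\mathbf 1)$ is critical for
\begin{equation}\label{limit}
(x,t)\mapsto(1-\beta)A^2\big\langle M_k(x)(t\nu)^m,(t\nu)^m\big\rangle-\beta B|t\nu|^2 .
\end{equation}
With $M=M_k(a)$ and $e=\nu^m$, the derivative in $t_j$ gives
\begin{equation}\label{balance}
(1-\beta)\,mA^2e_j(Me)_j=\beta B\nu_j^2 .
\end{equation}
Hence $\beta<1$ and $(Me)_j\ge0$ for all $j$. For any vector $e$ with positive entries,
\begin{equation}\label{matrix}
\langle M\xi,\xi\rangle=\sum_j\frac{(Me)_j}{e_j}\,\xi_j^2+\sum_{i<j}G(a_i,a_j)e_ie_j\Big(\frac{\xi_i}{e_i}-\frac{\xi_j}{e_j}\Big)^2 .
\end{equation}
So $M$ is positive semidefinite.

If $M$ is positive definite, then \eqref{balance} also excludes $\beta=0$. Therefore
\[
\e_n^{-1/(N-4)}\mu_n\to\lambda:=\Big(\frac{1-\beta}\beta\Big)^{1/(N-4)}\nu\in(0,\infty)^k .
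\]
The function \eqref{limit} is a positive multiple of $\Psi_k(x,t\lambda)$, so $\lambda\in S_k(a)$.
\end{proof}

\section{Proofs of Theorem \ref{th2} and Theorem \ref{th3}}\label{s4}

Existence and local uniqueness are obtained together.

\begin{Prop}\label{branch}
Let $(a,\lambda)$ be a nondegenerate critical point of $\Psi_k$. For small $\e$ there is a family of solutions $u_{\e,a,\lambda}$, concentrating at $a$, with the following properties.
\begin{itemize}
\item[(i)] If $u_n$ concentrates at $a$ and the parameters of Proposition \ref{capture} satisfy $\e_n^{-1/(N-4)}\mu_n\to\lambda$, then $u_n=u_{\e_n,a,\lambda}$ for large $n$.
\item[(ii)] If two such critical points do not differ by a relabelling, then the corresponding solutions are distinct for all small $\e$.
\end{itemize}
\end{Prop}

\begin{proof}
Taking $\mu=\e^{1/(N-4)}\lambda$ in \eqref{C2} gives
\[
2\e^{-\frac{N-2}{N-4}}\Big(F_\e\big(x,\e^{\frac1{N-4}}t\lambda\big)-\frac kNS^{N/2}\Big)\longrightarrow\Psi_k(x,t\lambda)\quad\text{in }C^2(D).
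\]
The limit has a nondegenerate critical point at $(a,\mathbf 1)$. By the inverse function theorem, there is a fixed neighbourhood of $(a,\mathbf 1)$ in which the left side has exactly one critical point $(x_\e,t_\e)$ for small $\e$, and $(x_\e,t_\e)\to(a,\mathbf 1)$. Put
\[
q_\e=\big(x_\e,\e^{1/(N-4)}t_\e\lambda\big),\qquad u_{\e,a,\lambda}=u_{\e,q_\e}.
\]
By Proposition \ref{red}, this function solves \eqref{BN}. It concentrates at $a$ because $\|u_{\e,q_\e}-V_{q_\e}\|\to0$.

In (i), $q_n$ corresponds to a critical point that lies in the fixed neighbourhood for large $n$. Hence $q_n=q_{\e_n}$.

For (ii), suppose that the families of $(a,\lambda)$ and $(a',\lambda')$ agree along a sequence $\e\to0$. By \eqref{conc}, $a'=a$ after relabelling. By \eqref{near}, their $j$-th bubbles then differ by $o(1)$ in $L^{2^*}(\R^N)$. So the ratio of the scales of these bubbles tends to $1$, and $\lambda'=\lambda$.
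\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Nondegenerate critical points are isolated, so $S_k(a)$ is at most countable. List the corresponding families as $u^1_\e,u^2_\e,\dots$. By Theorem \ref{th1} and Proposition \ref{branch}(i), every sequence $u_n$ concentrating at $a$ has the property that
\begin{equation}\label{star}
\text{for some fixed $i$,}\quad u_n=u^i_{\e_n}\quad\text{for infinitely many }n .
\end{equation}

Suppose that the list is infinite. By Proposition \ref{branch}(ii), we can choose $\e_n\to0$ so fast that $u_n:=u^n_{\e_n}$ concentrates at $a$ and differs from $u^i_{\e_n}$ for all $i<n$. This contradicts \eqref{star}. So the list is finite, and its members are pairwise distinct for small $\e$.

Finally, if a sequence concentrating at $a$ had infinitely many terms outside these families, those terms would form a sequence violating \eqref{star}.
\end{proof}

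\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Let $u_n$ be any sequence of solutions with $\e_n\to0$. Testing the equation with $u_n$ and using Poincar\'e's inequality gives $\|u_n\|_{L^\infty}^{p-1}+\e_n\ge c$. If a subsequence were bounded in $L^\infty$, elliptic estimates would therefore give a nonzero uniform limit, which solves \eqref{BN} with $\e=0$. By Assumption A, $\|u_n\|_{L^\infty}\to\infty$.

Along a subsequence, (F3) and dominated convergence give $u_n^{2^*}\rightharpoonup S^{N/2}\sum_j\delta_{a_j}$ and $u_n\to0$ in $L^2(\Omega)$. Testing the equation with $\varphi u_n$, where $\varphi\in C^1(\overline\Omega)$, gives \eqref{conc}. Thus $a$ is a blow-up configuration, $k\le k_0$, and $M_k(a)$ is positive definite.

Fix one ordering of each finite subset of $\Omega$, and list the families $u_{\e,a,\lambda}$ with $k\le k_0$, $(a,\lambda)\in T_k$ and $a$ so ordered. By Theorem \ref{th2}, property \eqref{star} now holds for \emph{every} sequence of solutions with $\e_n\to0$. As in the preceding proof, the list is finite, and for small $\e$ its members are distinct and exhaust the solutions of \eqref{BN}. Permutations act freely on $T_k$, so the list has $\sum_{k\le k_0}\sharp T_k/k!$ members.
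\end{proof}

\section{Key estimate on the reduced energy}\label{s5}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
Fix $\e$ and $\mu$, and write $\theta=(x,t)$ and $q(\theta)=(x,t\mu)$.

\smallskip
\emph{Step 1. Freezing the bubbles.} Choose $\chi_j\in C_c^\infty(B_{3r}(a_j))$ equal to $1$ on $\Omega_j$, and set
\[
\Phi_\theta(y)=y+\sum_{j=1}^k\chi_j(y)\big(x_j+t_j(y-a_j)-y\big).
\]
This map does not involve $\e$ or $\mu$, and it is the identity for $\theta=(a,\mathbf 1)$. Take $D$ so small that, for $\theta$ in a neighbourhood of $D$, we have $|x_j-a_j|<r$ and $\frac12<t_j<2$, and $\Phi_\theta$ is a diffeomorphism of $\overline\Omega$. Define
\[
J_\theta=\det\nabla\Phi_\theta,\qquad \cT_\theta u=J_\theta^{1/2^*}\,u\circ\Phi_\theta .
\]
The operators $\cT_\theta$ and $\cT_\theta^{-1}$ are uniformly bounded on $H^1_0(\Omega)$ and on $L^2(\Omega)$, and are strongly continuous in $\theta$. They preserve $\int u_+^{2^*}$.

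On $\Omega_j$ we have $\cT_\theta u(y)=t_j^mu(x_j+t_j(y-a_j))$. This has two consequences. First, $\cR_{a_j,\mu_j}\cT_\theta u=\cR_{x_j,t_j\mu_j}u$ on the support of $\zeta$. So $\cT_\theta$ maps $\Sigma_{q(\theta)}$ and $E_{q(\theta)}$ onto the spaces
\[
\Sigma:=\Sigma_{(a,\mu)},\qquad E:=E_{(a,\mu)},
\]
which do not depend on $\theta$. Second, $\int_{\Omega_j}|\nabla\cT_\theta u|^2=\int_{\Phi_\theta(\Omega_j)}|\nabla u|^2$. With $\Omega_0=\Omega\setminus\bigcup_j\overline{\Omega_j}$, a change of variables therefore gives
\begin{equation}\label{frozen}
I_\e(\cT_\theta^{-1}v)=I_0(v)+\frac12K_\theta(v,v),
\end{equation}
where $K_\theta$ is the symmetric bilinear form with
\[
K_\theta(v,v)=\int_{\Omega_0}\Big(J_\theta\big|(\nabla\Phi_\theta)^{-T}\nabla(J_\theta^{-1/2^*}v)\big|^2-|\nabla v|^2\Big)-\e\int_\Omega J_\theta^{2/N}v^2 .
\]

\smallskip
\emph{Step 2. The size of $K_\theta$.} Put $[v]=\|v\|_{H^1(\Omega_0)}+\sqrt\e\,\|v\|_{L^2(\Omega)}$. The coefficients of $K_\theta$ are smooth in $\theta$, so
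\begin{equation}\label{Kbound}
|(\partial_\theta^sK_\theta)(v,\psi)|\le C[v][\psi]\quad(0\le s\le3),\qquad [\psi]\le C\|\psi\| .
\end{equation}
Let $v_\theta=\cT_\theta u_{\e,q(\theta)}$. The set $\Phi_\theta(\Omega_0)$ avoids the balls $B_r(x_j)$. Hence \eqref{A1}, \eqref{A2} and \eqref{C0} give
\begin{equation}\label{small}
[v_\theta]\le[\cT_\theta V_{q(\theta)}]+C\|u_{\e,q(\theta)}-V_{q(\theta)}\|\le C\sigma .
\end{equation}

\smallskip
\emph{Step 3. Differentiation.} The function $v_\theta$ depends continuously on $\theta$. It is a critical point of \eqref{frozen} on $\Sigma$, with critical value $f(\theta)$:
\begin{equation}\label{crit}
I_0'(v_\theta)[\psi]+K_\theta(v_\theta,\psi)=0\quad\text{for all }\psi\in E .
\end{equation}
Let $L_\theta$ be the restriction of $I_0''(v_\theta)+K_\theta$ to $E$. By \eqref{frozen}, it is the form $I_\e''(u_{\e,q(\theta)})$ on $E_{q(\theta)}$, transported by $\cT_\theta$. So $\|L_\theta^{-1}\|\le C$ by Lemma \ref{lin}. The implicit function theorem, applied to \eqref{crit}, shows that $v_\theta$ is $C^1$. Writing $\partial_i=\partial/\partial\theta_i$, we have
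\[
\partial_iv_\theta=-L_\theta^{-1}b_i(\theta)\in E,\qquad b_i(\theta):=(\partial_iK_\theta)(v_\theta,\cdot\,)|_E .
\]
By \eqref{Kbound} and \eqref{small}, $\|b_i\|\le C\sigma$, and hence $\|\partial_iv_\theta\|\le C\sigma$. Using \eqref{crit}, we find
\begin{equation}\label{derivs}
\partial_if=\frac12(\partial_iK_\theta)(v_\theta,v_\theta),\qquad
\partial_l\partial_if=\frac12(\partial_l\partial_iK_\theta)(v_\theta,v_\theta)-\big\langle b_i,L_\theta^{-1}b_l\big\rangle .
\end{equation}

By \eqref{Kbound}, \eqref{small} and the bound on $\partial_iv_\theta$, the two terms in \eqref{derivs} that are evaluated at $(v_\theta,v_\theta)$ are $O(\sigma^2)$ in $C^1(D)$. For the same reason, $b_i=O(\sigma)$ in $C^1(D;E)$. Finally, \eqref{holder} and \eqref{Kbound} give
\[
\|L_\theta^{-1}-L_{\theta'}^{-1}\|\le C\|L_\theta-L_{\theta'}\|\le C|\theta-\theta'|^\alpha .
\]
So both expressions in \eqref{derivs} are $O(\sigma^2)$ in $C^{0,\alpha}(D)$, as claimed.
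\end{proof}

\begin{Rem}
The first formula in \eqref{derivs} is an averaged form of the local Pohozaev identities used in \cite{CLP,PRV}. Only its size matters here, because \eqref{C0} already identifies the limit.
\end{Rem}

\appendix
\section{Basic estimates on the bubbles}\label{app}

The following estimates are weak forms of those in \cite{Rey,MP}. We keep the notation of Section \ref{s2} and include the proof.

\begin{Lem}
As $\e+|\mu|\to0$, uniformly in $x$,
\begin{gather}
\|V_q-U_j\|_{L^\infty(\Omega_j)}+\|V_q\|_{C^1(\overline\Omega\setminus\bigcup_lB_r(x_l))}\le C|\mu|^m,\label{A1}\\
\int_\Omega V_q^2=(B+o(1))|\mu|^2,\label{A2}\\
\|I_\e'(V_q)\|=o(\sigma),\qquad I_\e(V_q)=\frac kNS^{N/2}+\frac12\Psi^\e(q)+o(\sigma^2).\label{A3}
\end{gather}
\end{Lem}

\begin{proof}
Put $\delta=|\mu|^m$. We use that $0\le PU_j\le U_j$, that $\int_\Omega U_j=O(\delta)$, and that $\int_\Omega U_j^s\to0$ for $0<s<2^*$.

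Since $U=\Gamma*U^p$, we have $U\sim A\Gamma$ at infinity. The formula for $U$ then gives $U_j=A\mu_j^m\Gamma(\cdot-x_j)+O(\mu_j^{m+2})$ outside $B_r(x_j)$, with all derivatives. The function $U_j-PU_j$ is harmonic in $\Omega$ and equals $U_j$ on $\partial\Omega$. So it equals $A\mu_j^mH(x_j,\cdot)+O(\mu_j^{m+2})$ in $C^1(\overline\Omega)$. This proves \eqref{A1}, and also
\begin{equation}\label{hj}
h_j:=V_q-U_j=-A\mu_j^mH(x_j,\cdot)+A\sum_{l\ne j}\mu_l^mG(x_l,\cdot)+o(\delta)\quad\text{uniformly in }\Omega_j .
\end{equation}
Since $N\ge5$, we have $\delta=o(|\mu|)$ and $\int_{\Omega_j}U_j^2=(B+o(1))\mu_j^2$. Thus \eqref{A2} follows from \eqref{A1}.

Next, $-\Delta V_q=\sum_jU_j^p$, and \eqref{A1} gives
\[
\Big|V_q^p-\sum_jU_j^p\Big|\le C\delta\sum_jU_j^{p-1}+C\delta^p\quad\text{in }\Omega .
\]
The right side is $o(\delta)$ in $L^{2N/(N+2)}(\Omega)$, because $(p-1)\frac{2N}{N+2}<2^*$. Also $\e\|V_q\|_{L^2}\le C\sqrt\e\,\sigma$. Hence $\|I_\e'(V_q)\|=o(\sigma)$.

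Finally, let $Y=\sum_j\int_{\Omega_j}U_j^ph_j$. The function $\mu_j^{-m}U_j^p$ has integral $A$ and concentrates at $x_j$, so \eqref{hj} gives
\[
Y=-A^2\langle M_k(x)\mu^m,\mu^m\rangle+o(\delta^2).
\]
Using $\int_{\Omega_j}U_j^{2^*}=S^{N/2}+O(\delta^{2^*})$, \eqref{A1} and Taylor's formula, we obtain
\begin{align*}
\|V_q\|^2&=\sum_j\int_\Omega U_j^pV_q=kS^{N/2}+Y+O(\delta^{2^*}),\\
\int_\Omega V_q^{2^*}&=kS^{N/2}+2^*Y+O\Big(\delta^2\sum_j\int_\Omega U_j^{p-1}+\delta^{2^*}\Big).
\end{align*}
Both errors are $o(\delta^2)$. So $I_0(V_q)=\frac kNS^{N/2}-\frac12Y+o(\delta^2)$, and \eqref{A2} completes the proof of \eqref{A3}.
\end{proof}

\end{document}
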